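\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Tt}{\mathbb T}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Id}{\mathbb I}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\Hh}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Mixing for Complex Fluids without Inertia]
{Note on Mixing for Randomly Stirred Complex Fluids without Inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finitely many random stirring modes, however weak, select a unique
statistical steady state in two models of turbulence at zero Reynolds number.
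Convergence is exponential for suspensions of active or passive rods in 2 and 3
dimensions, and stretched exponential for diffusive Oldroyd-B fluids in 2
dimensions. No smallness is required of the data, the coupling or the steady force.
\end{abstract}

\maketitle

\section{Introduction}

We consider a dilute suspension in a solvent so viscous that inertia can be
neglected. The fluid fills the torus $\Tt^d=(\Rr/2\pi\mathbb Z)^d$. Its velocity is
determined at each instant by the particle stress $\sigma$ and a body force $F$:
\begin{equation}
-\Delta u+\na p=K\dv\sigma+F,\qquad \dv u=0,\qquad \int u\,dx=0 .
\label{stokes}
\end{equation}
Although this equation is linear, the flow can be chaotic because of the particles.
One speaks of active turbulence when they are swimming rods (\cite{ss}), and of
elastic turbulence when they are flexible polymers (\cite{gs}, \cite{berti}).

Slender rods are described by a probability density $\psi(x,m,t)$ of positions and
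orientations $m\in S^{d-1}$. We take $d=2$ or $3$, and write
$(\na u)_{ij}=\pa_ju_i$ and $P_m=\Id-m\otimes m$. The Doi-Saintillan-Shelley model is
\begin{equation}
\begin{gathered}
\pa_t\psi+(u+vm)\cdot\na_x\psi+\dv_m\big(P_m(\na u)m\,\psi\big)
=\kappa\Delta_x\psi+k\Delta_m\psi,\\
\sigma=\int m\otimes m\,\psi\,dm .
\end{gathered}
\label{rods}
\end{equation}
Here $\kappa,k>0$, and $v\ge0$ is the swimming speed. The constant $K$ may have
either sign. Passive rods have $v=0$ and $K>0$, while bacteria that push the fluid
have $K<0$.

Flexible polymers are described by a nonnegative symmetric matrix $\sigma(x,t)$.
For them we take $d=2$, $K>0$, $\kappa,k>0$, and the diffusive Oldroyd-B equation
\begin{equation}
\pa_t\sigma+u\cdot\na\sigma=(\na u)\sigma+\sigma(\na u)^T-k(\sigma-\Id)+\kappa\Delta\sigma .
\label{old}
\end{equation}

The force is the sum of a steady part and finitely many modes with
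Ornstein-Uhlenbeck amplitudes,
\begin{equation}
F=f_0+\sum_{j=1}^N\xi_j(t)f_j,\qquad d\xi=-\lambda\xi\,dt+dW .
\label{force}
\end{equation}
The $f_j(x)$ are smooth and have mean zero, $\lambda>0$, and $W$ is a standard
Brownian motion in $\Rr^N$. We denote by $e_j$ the Stokes flow driven by $f_j$. With
$\phi$ standing for $\psi$ or for $\sigma$, both models take the form
\begin{equation}
\pa_t\phi=L(\phi-\phi_*)+\M(u)\phi,\qquad u=\K\phi+e_0+\sum_{j=1}^N\xi_je_j ,
\label{sys}
\end{equation}
where $\K\phi$ is the Stokes flow driven by $K\dv\sigma$. For rods,
$L=\kappa\Delta_x+k\Delta_m-vm\cdot\na_x$ and $\phi_*$ is the uniform density. For
polymers, $L=\kappa\Delta-k$ and $\phi_*=\Id$. The operator $\M(u)$ collects the
terms containing $u$.

This operator has a geometric meaning. A volume preserving diffeomorphism $\Psi$
pushes densities forward by
$(x,m)\mapsto(\Psi(x),(\na\Psi)m/|(\na\Psi)m|)$, and matrices by
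$\sigma\mapsto((\na\Psi)\sigma(\na\Psi)^T)\circ\Psi^{-1}$. These are group actions,
and $\M(a)$ is their generator along the flow of a divergence-free field $a$. Hence
\begin{equation}
[\M(a),\M(b)]=-\M([a,b]),\qquad [a,b]=a\cdot\na b-b\cdot\na a .
\label{lie}
\end{equation}
Our only assumption concerns the stirring fields.

\smallskip
\noindent{\bf (H)} \emph{The Lie algebra generated by $e_1,\dots,e_N$ is dense, in
the $C^1$ norm, among smooth divergence-free fields of mean zero.}
\smallskip

For example, (H) holds for the shear flows of wave number one, that is, $\cos x_i$ and
$\sin x_i$ times the $j$-th coordinate vector, $j\ne i$, with arbitrary nonzero
amplitudes. There are four of these if $d=2$ and twelve if $d=3$. Indeed,
\[
[a e^{i\ell\cdot x},b e^{i\ell'\cdot x}]
=i\big((a\cdot\ell')b-(b\cdot\ell)a\big)e^{i(\ell+\ell')\cdot x},
\qquad a\perp\ell,\quad b\perp\ell' .
\]
If $\ell,\ell'$ are independent, these amplitudes span $(\ell+\ell')^\perp$. To see
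this, take $a$ in the plane of $\ell,\ell'$, and $b$ either in that plane or normal
to it. So the set of wave vectors for which the complexified algebra contains all
divergence-free modes is closed under sums of independent elements. We reach all
nonzero integer vectors by induction on $\sum|\ell_i|$. At each stage we first treat
vectors off the axes, by removing a unit vector, and then those on the axes, as in
$(n,0)=(n-1,1)+(1,-1)$.

Statistical studies of these flows presuppose that the long-time statistics do not
depend on the initial state. We prove that this is so under (H), for all values of
the coefficients and every $f_0$. The precise statements are Theorems \ref{t1} and
\ref{t2}.

Deterministic existence theory for rods was developed in (\cite{csmo}, \cite{ot},
\cite{cl}). Global regularity for (\ref{old}) was proved in (\cite{crem}) for
creeping flow and in (\cite{ck}) with inertia. A finite dimensional attractor for a
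related model with inertia was obtained in (\cite{pra}). Unique ergodicity and
exponential mixing under noise on a few modes were established for the 2D
Navier-Stokes equations in (\cite{hm}, \cite{hm2}), building on (\cite{mp}), and the
theory was extended in (\cite{hm3}, \cite{fgrt}). An approach through control theory
(\cite{as}) was developed for bounded noise in (\cite{shi}, \cite{kns}); see
(\cite{cxz}, \cite{lxz}) for recent work on mixing by control methods. Mixing for
second grade fluids was studied in (\cite{wzz}). In the hypoelliptic results for
fluids, the noise is spread with the help of the inertial term $u\cdot\na u$. That
term is absent from (\ref{stokes}), and even when it is present it does not spread
the four planar shears above (\cite{hm}, Section 2). We know of no earlier proof of
uniqueness of the stationary law for (\ref{sys}), in either model.

\section{Stirred Creeping Flow: a priori bounds}

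The argument has two main parts. By (\ref{lie}), the noise generates the effect of an
arbitrary change of velocity. By positivity, particles carried by a given velocity
forget their initial state. This section proves the second fact, together with the
bounds needed to use it. For polymers we need two ingredients of (\cite{ck}; see also
\cite{crem}): the preservation of positivity, and the passage from the energy bound on
$\Tr\sigma$ to an $L^2$ bound by Ladyzhenskaya's inequality.

We write $\|\cdot\|_s$ for the $H^s$ norm, taken on $\Tt^d\times S^{d-1}$ in the case
of rods. The state space $\X$ consists of pairs $z=(\phi,\xi)$ with $\phi\in H^1$
nonnegative, and of integral one for rods. Differences of states belong to the Hilbert
space $\Hh=H^1\times\Rr^N$, restricted to mean zero functions for rods. The norm of
$\Hh$ and of operators on it is $\|\cdot\|$. The solution is $X_t$. Constants $C,c>0$
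depend only on the coefficients and the $f_j$. Except where an expectation appears,
$W$ is any continuous path with $W(0)=0$. We put
\[
(q,\beta)=(6,1)\ \text{ for rods},\qquad (q,\beta)=(2,4)\ \text{ for polymers}.
\]

We begin with the local theory. We have
\begin{equation}
\|\M(a)\phi\|_{s-\frac32}\le C\|a\|_{W^{1,q}}\|\phi\|_s\quad(0\le s\le\tfrac32),
\qquad \|\K\phi\|_{W^{1,q}}\le C\|\phi\|_1 .
\label{bil}
\end{equation}
For $s=\frac32$ the first bound follows from $H^{1/2}\subset L^3_xL^2_m$ for rods,
and from $H^{1/2}\subset L^4$ and $H^{3/2}\subset L^\infty$ for polymers. The adjoint
of $\M(a)$ obeys the same bound, which gives $s=0$, and the rest is interpolation.

Suppose that $\pa_t\tau=L\tau+B(t)\tau+g$, where $B(t):H^s\to H^{s-3/2}$ has norm at
most $\mathcal N\ge1$. The kernel in Duhamel's formula is $O(t^{-3/4})$, so
\begin{equation}
\|\tau(t+\delta)\|_s\le C\delta^{-\frac{s-r}2}\|\tau(t)\|_r
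+C\sup_{[t,t+\delta]}\|g\|_{s-\frac32}
\label{duh}
\end{equation}
for $0\le r\le s\le\frac32$ and $0<\delta\le c\mathcal N^{-4}$. The same formula gives
a unique local solution of (\ref{sys}) in $C_tH^1$. By the implicit function theorem,
on any compact interval of existence the solution depends smoothly on the initial
state, nonnegative or not, and on the imposed velocity in $L^5_tW^{1,q}$. For
$s>\frac32$ the nonlinearity loses only one derivative in $H^s$. A bootstrap therefore
shows that for $t>0$ the solution is $C^1$ in time with values in $C^\infty$. Finally,
by (\ref{duh}), it continues as long as $\|u\|_{W^{1,q}}$ is bounded.

Let $S_{s,t}$ be the propagator of the passive equation
\begin{equation}
\pa_t\tau=L\tau+\M(u)\tau ,
\label{pass}
\end{equation}
in which $u$ is the velocity of a given solution. It preserves nonnegativity. For
rods this is the maximum principle. For matrices it is (\cite{ck}, Proposition 1 and
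the remark following it), and can be seen by splitting (\ref{pass}) into a
push-forward and a damped heat flow. In particular solutions stay in $\X$.

We turn to global bounds, first for rods. Let $\rho=\int\psi\,dm=\Tr\sigma$. By
positivity $|\sigma|\le\rho$, and
$\pa_t\rho+u\cdot\na\rho+\dv j=\kappa\Delta\rho$ with $|j|\le v\rho$. Multiplying by
$\rho^9$ gives
\[
\frac d{dt}\|\rho\|_{L^{10}}^{10}+c\|\rho^5\|_1^2\le C\|\rho\|_{L^{10}}^{10}.
\]
Since $\int\rho=1$, the Sobolev and H\"older inequalities give
$\|\rho^5\|_1^2\ge c(\|\rho\|_{L^{10}}^{10})^{29/27}$. So, for a large constant
$C_*$, the condition
\begin{equation}
\|\rho\|_{L^{10}}\le C_*
\label{abs}
\end{equation}
is preserved in time, holds for $\phi_*$, and holds for every solution from $t=1$ on.
As $\|\na\K\psi\|_{L^{10}}\le C\|\rho\|_{L^{10}}$, solutions are global. Until the
statement of Theorem \ref{t1} we include (\ref{abs}) in the definition of $\X$. Then
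$\|u\|_{W^{1,6}}\le C(1+|\xi|)$.

Next let $h=\int\psi^2dm$. Nash's inequality on the sphere gives
$h^2\le C\rho^2(h+\int|\na_m\psi|^2dm)$. We multiply (\ref{rods}) by $\psi$, integrate
in $m$, and absorb the swimming term by the spatial diffusion. This yields
\[
\pa_th+u\cdot\na h-\kappa\Delta h+c\,h^2\rho^{-2}\le C(1+|\xi|+|\na\K\psi|)h .
\]
We multiply by $h^2$ and set $H=\|h\|_{L^3}\ge c$. By the inequalities of Young and
H\"older,
\[
|\na\K\psi|h^3\le\e h^4\rho^{-2}+C_\e|\na\K\psi|^4\rho^6,\qquad
H^4\le\|\rho\|_{L^6}^2\int h^4\rho^{-2}dx .
\]
Using (\ref{abs}) we arrive at
\begin{equation}
\dot H+cH^2\le C(1+|\xi|^2).
\label{ric}
\end{equation}
For rods we define $V_0=1+H$ and $D=1+H^2+|\xi|^2$.

For polymers let $M=\int\Tr\sigma\,dx$, which is equivalent to $\|\sigma\|_{L^1}$.
When the trace of (\ref{old}) is combined with (\ref{stokes}) tested against $u$, the
stretching terms cancel, and
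\[
K\dot M+kKM+\|\na u\|_0^2\le C(1+|\xi|^2).
\]
Put $y=1+\|\sigma\|_0^2$ and $g=1+\|\na\sigma\|_0^2/y$. Ladyzhenskaya's inequality
reads $\|\sigma\|_{L^4}^2\le Cy\sqrt g$, so testing (\ref{old}) against $\sigma$ gives
\[
\frac d{dt}\log y+\kappa g\le C(1+\|\na u\|_0^2).
\]
Nash's inequality gives $y\le C(1+M^2)g$, and hence $\log y\le C+2M+g$. We define
$V_0=1+KM+\e_0\log y$, with $\e_0>0$ small and fixed, and $D=g+\|\na u\|_0^2$.

In both models we now have
\begin{equation}
\dot V_0+c(V_0+D)\le C(1+|\xi|^2).
\label{lyap}
\end{equation}
For polymers this bounds $\|\sigma\|_0$, hence $\|u\|_1$, so again solutions are
global. We set
\[
V(z)=V_0+|\xi|^2,\qquad U(z)=V(z)+\log(1+\|\phi\|_{3/2})\in[1,\infty].
\]
The sublevel sets of $U$ are compact in $\X$, and $V(z')\le CV(z)$ if
$\|z-z'\|\le1$. For an initial state $z$ and a small fixed $c$, let
\[
\Gamma_n=1+e^{-cn}V(z)+\sum_{i=0}^ne^{-c(n-i)}\sup_{i\le t\le i+1}|W(t)-W(i)|^2 .
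\]
Integrating (\ref{force}) and (\ref{lyap}) gives
\begin{equation}
\sup_{n\le t\le n+1}V(X_t)+\int_n^{n+1}D\,dt\le C\Gamma_n .
\label{gam}
\end{equation}
In particular $\|\phi\|_0+\|u\|_{W^{1,q}}\le e^{C\Gamma_n}$ on $[n,n+1]$.

The quantity $|\langle\M(u)\tau,\tau\rangle|$ is bounded by
$C\|\na u\|_{L^3}\|\tau\|_0\|\tau\|_1$ for rods, and by
$C\|\na u\|_0\|\tau\|_0\|\tau\|_1$ for polymers. So solutions of (\ref{pass}) obey
\begin{equation}
\frac d{dt}\|\tau\|_0^2+c\|\tau\|_1^2\le CD\|\tau\|_0^2 .
\label{pl2}
\end{equation}
With (\ref{duh}) this gives, for $n\le s$ and $s+\frac12\le t\le n+1$,
\begin{equation}
\|\phi(t)\|_{3/2}+\|S_{s,t}\|_{L^2\to H^{3/2}}\le e^{C\Gamma_n},
\qquad U(X_t)\le C\Gamma_n .
\label{smo}
\end{equation}

Consider now a second solution, marked by primes, with the same $W$ and with
$\|z'-z\|\le1$. Then $\Gamma_n'\le C\Gamma_n$. The differences $\tau=\phi'-\phi$ and
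$w=u'-u$ satisfy
\begin{equation}
\pa_t\tau=L\tau+\M(u')\tau+\M(w)\phi .
\label{dif}
\end{equation}
Let $Q_s=\|\tau\|_s^2+|\xi'-\xi|^2$. For rods, integration by parts gives
\[
|\langle\M(w)\psi,\tau\rangle|\le CH^{\frac12}\|w\|_{W^{1,3}}\|\tau\|_1
\le CH^{\frac12}Q_0^{\frac14}Q_1^{\frac34}\le\e Q_1+C_\e DQ_0 .
\]
For polymers we use the frequency splitting of Brezis and Gallou\"et,
\[
\|w\|_{L^\infty}\le C\sqrt{\log \ell}\,\|w\|_1+C\ell^{-1}\|w\|_2,\qquad\ell\ge2,
\]
with $\ell$ a large multiple of $\sqrt y$. We obtain
\begin{align*}
|\langle\M(w)\sigma,\tau\rangle|
&\le C\|\sigma\|_0\big(\|\na w\|_{L^4}\|\tau\|_{L^4}+\|w\|_{L^\infty}\|\tau\|_1\big)\\
&\le\e Q_1+C_\e\,y(1+\log y)Q_0\le\e Q_1+C_\e V_0^3DQ_0 .
\end{align*}
Thus $\dot Q_0\le C(D'+V_0^{\beta-1}D)Q_0$ in both cases. We integrate up to an
integer time $T$ using (\ref{gam}). We then apply (\ref{duh}) to (\ref{dif}), with
$r=0$ and $s=1$, on a short interval ending at $T$. By (\ref{smo}) this costs a factor
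$e^{C\Gamma_{T-1}}$. The same computation applies to the linearized and the passive
equations. Writing $\Phi(z,W)=X_T$, $J=D_z\Phi$ and $S=S_{0,T}$, with $S$ acting on the
first factor of $\Hh$, we have obtained:

\begin{prop}\label{p1}
Solutions starting in $\X$ are global and obey (\ref{gam}) and (\ref{smo}). With
$\Lambda=C\sum_{n<T}\Gamma_n^\beta\ge1$ we have $\|J\|,\|S\|\le\frac12e^\Lambda$, and
\[
\|\Phi(z',W)-\Phi(z,W)\|\le e^\Lambda\|z'-z\|
\quad\text{for } z,z'\in\X,\ \|z'-z\|\le1 .
\]
\end{prop}

The bound on $S$ can be improved to decay. We claim that there is a nonincreasing
function $\gamma:[1,\infty)\to(0,1]$ such that, for $T\ge2$,
\begin{equation}
\|S\|\le\exp\Big(C\Gamma_0+C\Gamma_{T-1}-\sum_{n=1}^{T-2}\gamma(\Gamma_n)\Big).
\label{dec}
\end{equation}

For rods, (\ref{pass}) is a Fokker-Planck equation on a compact connected manifold of
dimension $2d-1\le5$. On $[n,n+1]$ its drift is bounded in $L^\infty_tL^6$ by
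$C\Gamma_n$. The parabolic Harnack inequality holds for equations in divergence form
with drift in $L^\infty_tL^r$, when $r$ exceeds the dimension, with a constant that
depends on the drift only through this norm (\cite{aro}). So a nonnegative solution on
$[n,n+1]$ is, at time $n+1$, everywhere at least $\gamma(\Gamma_n)$ times its mean.
Applying this to positive and negative parts, we see that $S_{n,n+1}$ contracts mean
zero functions in $L^1$ by the factor $1-\gamma(\Gamma_n)$. The $L^1$ norm never
increases, so Nash's inequality and (\ref{pl2}) give
$\|S_{T-1,T-1/2}\|_{L^1\to L^2}\le e^{C\Gamma_{T-1}}$. Now (\ref{smo}) gives
(\ref{dec}).

For polymers there is no conserved mass, and $\na u$ may be far larger than $k$.
We compare $\tau(t)=S_{0,t}\tau_0$ with the stress itself, in the manner of
Perron-Frobenius theory. Let $\|\tau_0\|_0\le1$. By (\ref{smo}),
$\pm\tau(s)\le e^{C\Gamma_0}\Id$ for $\frac12\le s\le1$, and therefore
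$\pm\tau(1)\le e^{C\Gamma_0}S_{s,1}\Id$. On the other hand,
\[
\sigma(1)=S_{0,1}\sigma(0)+k\int_0^1S_{s,1}\Id\,ds\ge k\int_{1/2}^1S_{s,1}\Id\,ds .
\]
Averaging in $s$ gives $\pm\tau(1)\le\theta(1)\sigma(1)$, where
\[
\theta(t)=\frac2k\exp\Big(C\Gamma_0-k\int_1^t\|\sigma\|_{L^\infty}^{-1}ds\Big).
\]
The matrices $\theta\sigma\pm\tau$ solve (\ref{pass}) with the additional source
$k\theta(\Id-\sigma/\|\sigma\|_{L^\infty})\ge0$, so they stay nonnegative. Hence
$\|\tau(T-1)\|_0\le C\theta(T-1)\|\sigma(T-1)\|_0$. By (\ref{smo}),
$\|\sigma\|_{L^\infty}\le e^{C\Gamma_n}$ on $[n+\frac12,n+1]$. One more use of
(\ref{smo}), on $[T-1,T]$, proves (\ref{dec}).

Finally, $\Ee\Gamma_n\le C+e^{-cn}V(z)$. By Markov's inequality
$\Ee\gamma(\Gamma_n)\ge c$ for all $n\ge C\log V(z)$. The exponent in (\ref{dec}) is
at least $-T$, and so we conclude:

\begin{prop}\label{p2}
For every $z\in\X$ and every integer $T\ge2$,
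\[
\Ee\log\big(\|S\|+e^{-T}\big)\le CV(z)-cT .
\]
\end{prop}

\noindent{\bf Remark.} For polymers this is a consequence of the back reaction on the
flow. A prescribed velocity can make solutions of (\ref{pass}) grow exponentially.
The proposition does not assert stability of (\ref{sys}), because $J$ also contains
the feedback term $\M(\K\tau)\phi$. That term will be removed by means of the noise.

\section{Stirred Creeping Flow: Local and Global Control}

Let $\Omega$ be the space of continuous paths on $[0,T]$ starting at $0$, with the
supremum norm $|W|_\infty$ and the Wiener measure. Let $\Omega^1\subset\Omega$ be the
Cameron-Martin space of $H^1$ paths, and let $A:\Omega^1\to\Hh$ be the derivative of
$\Phi$ with respect to $W$.

\begin{prop}\label{p3}
Assume (H). There is a Borel set $\Omega_0\subset\Omega$ of full measure such that,
for all $z\in\X$, $W\in\Omega_0$ and $\e>0$, some bounded operator
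$R:\Hh\to\Omega^1$ of finite rank satisfies
\[
\|J+AR\|<\|S\|+\e .
\]
\end{prop}

\begin{proof}
Let $\Omega_0$ consist of the paths whose quadratic covariations, along the dyadic
partitions of $[0,T]$, converge to $\delta_{ij}|I|$ on each dyadic interval $I$. Since
$\xi-W$ is $C^1$, the path $\xi$ has the same covariations. If
$\alpha_0,\dots,\alpha_N\in C^1(0,T)$, the quadratic variation of
$\alpha_0+\sum\alpha_j\xi_j$ on a dyadic interval $I\Subset(0,T)$ is
$\int_I\sum_{j\ge1}\alpha_j^2$. Thus
\begin{equation}
\alpha_0+\sum_{j=1}^N\alpha_j\xi_j\equiv0\quad\Longrightarrow\quad
\alpha_1\equiv\dots\equiv\alpha_N\equiv0 .
\label{qv}
\end{equation}
This device, which needs no adaptedness, comes from (\cite{mp}).

Let $(\chi,\chi')$ be a continuous linear functional on $\Hh$ that vanishes on the
range of $A$. We represent $\chi$ by an element of $H^{-1}$, and solve backward, from
$\zeta(T)=\chi$, the adjoint equation
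\begin{equation}
-\frac d{dt}\langle\zeta,\tau\rangle
=\langle\zeta,L\tau+\M(u)\tau+\M(\K\tau)\phi\rangle\quad\text{for all smooth }\tau .
\label{adj}
\end{equation}
On $(0,T)$ the solution $\zeta$, like $\phi$, is $C^1$ in time with values in
$C^\infty$. For a smooth divergence-free field $a$ put
\[
g_a(t)=\langle\zeta(t),\M(a)\phi(t)\rangle .
\]
As the variation of $W$ ranges over $\Omega^1$, so does the resulting variation $\eta$
of $\xi$. By duality,
\[
\sum_j\int_0^T\eta_jg_{e_j}\,dt+\chi'\cdot\eta(T)=0\quad\text{for all }\eta\in\Omega^1 .
\]
Therefore $g_{e_j}\equiv0$ for $1\le j\le N$, and then $\chi'=0$.

Suppose that $g_a\equiv0$. We differentiate, using (\ref{sys}), (\ref{lie}) and
(\ref{adj}). The result is
\[
0=\alpha_0-\sum_{j=1}^N\xi_j\,g_{[a,e_j]},
\]
where
\[
\alpha_0=\big\langle\zeta,\ [\M(a),L+\M(\K\phi+e_0)]\phi-\M(a)L\phi_*
-\M(\K\M(a)\phi)\phi\big\rangle .
\]
The function $\alpha_0$ depends on time only through $\phi$ and $\zeta$, so it is
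$C^1$. By (\ref{qv}), $g_{[a,e_j]}\equiv0$. Iterated brackets of this form span the
Lie algebra in (H). By density, $g_a\equiv0$ for every smooth divergence-free $a$ of
mean zero, and in particular for $a=\K\tau$.

The last term in (\ref{adj}) therefore vanishes, and $\zeta$ solves the adjoint of
(\ref{pass}). A variation of $\xi(0)$ contributes nothing either, since $g_{e_j}=0$ and
$\chi'=0$. Hence $J^*(\chi,0)=(S^*\chi,0)$. If $\Pi$ is the orthogonal projection of
$\Hh$ onto $(\operatorname{Ran}A)^\perp$, this says that $\|\Pi J\|\le\|S\|$.

By parabolic smoothing $J$ is compact. So there is a finite dimensional subspace of
$\operatorname{Ran}A$ whose orthogonal projection $\Pi_0$ satisfies
$\|(1-\Pi-\Pi_0)J\|<\e$. We choose $R$ so that $AR=-\Pi_0J$.
\end{proof}

The same brackets allow the stirring to bring the suspension close to the state
$z_*=(\phi_*,0)$, against any steady force.

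\begin{prop}\label{p4}
Assume (H). For all $\bar U,\eta>0$ there is $t_0$ such that, for each $t_1\ge t_0$,
\[
\inf_{U(z)\le\bar U}\Pp\big(\|X_{t_1}-z_*\|<\eta\big)>0 .
\]
\end{prop}

\begin{proof}
The solution is continuous in $(z,W)$ and the Wiener measure has full support. So the
probability is lower semicontinuous in $z$, and it is positive as soon as one path
leads into the ball. By compactness it suffices to find one such path for each $z$.

We take $W=0$ on $[0,1]$. Then $\phi(1)$ is smooth, and is bounded in $L^2$ in terms
of $\bar U$. On $[1,t_1]$ we consider, for a divergence-free control $b(x,t)$,
\begin{equation}
\pa_t\phi=\mathcal F(\phi)+\M(b)\phi,\qquad
\mathcal F(\phi)=L(\phi-\phi_*)+\M(\K\phi+e_0)\phi .
\label{con}
\end{equation}
The function $\bar\phi(t)=\phi_*+e^{(t-1)L}(\phi(1)-\phi_*)$ solves (\ref{con}) with
$b=-\K\bar\phi-e_0$. It converges exponentially to $\phi_*$ in $L^2$, by the
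Poincar\'e inequality in the case of rods, and hence in $H^1$. We choose $t_0$ so that
$\|\bar\phi(t_1)-\phi_*\|_1<\eta/2$. By (H) and continuous dependence, the same
inequality is achieved by a piecewise constant control $b$ with values in the Lie
algebra generated by $E=\operatorname{span}(e_1,\dots,e_N)$. We call the corresponding
solution $\phi$.

Call a control attainable if its flow is the limit, in every $C^l$ and uniformly in
time, of flows of piecewise constant $E$-valued controls. Concatenations of attainable
controls are attainable, and so are limits in the sense of flows. Suppose that all
real multiples of two fields $a,a'$ are attainable as constant controls. Rapid
alternation of $2a$ and $2a'$ shows that $a+a'$ is attainable. Repetition of the cycle
$a,a',-a,-a'$, each multiplied by $2\delta^{-1/2}$ and run for a time $\delta\to0$,
shows that $[a,a']$ is attainable. These are the classical Trotter and commutator
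formulas. It follows that $b$ is attainable, by controls $b_n$, say.

Let $\Psi_n,\Psi$ be the flows of $b_n,b$, and let $\mathcal T_n(t)$ be the
push-forward by $\Psi_n\circ\Psi^{-1}$. Then
$\pa_t\mathcal T_n=\M(b_n)\mathcal T_n-\mathcal T_n\M(b)$. The operators
$\mathcal T_n^{\pm1}$ are bounded on each $H^s$ and tend strongly to the identity,
uniformly in time. Write the solution with control $b_n$ as $\mathcal T_n(\phi+r)$.
Then $r(1)=0$ and
\[
\pa_tr=\M(b)r+\mathcal T_n^{-1}
\big[\mathcal F(\mathcal T_n(\phi+r))-\mathcal F(\mathcal T_n\phi)\big]
+\big[\mathcal T_n^{-1}\mathcal F(\mathcal T_n\phi)-\mathcal F(\phi)\big].
\]
The last bracket tends to zero in $L^2$, uniformly in time, because $\phi$ is smooth.
The operator $\mathcal T_n^{-1}L\mathcal T_n$ is a second order differential operator
whose coefficients converge in every $C^l$ to those of $L$. The $H^1$ energy estimate
and (\ref{bil}) give
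\[
\frac d{dt}\|r\|_1^2+c\|r\|_2^2\le C_{\phi,b}(1+\|r\|_1^2)\|r\|_{3/2}^2+o(1).
\]
By interpolation and Gronwall's inequality, $r\to0$ in $C_tH^1$. So some $E$-valued
control $b_n$ brings the solution within $\eta$ of $\phi_*$.

Finally we approximate $b_n$ in $L^5_tW^{1,q}$ by $\sum\xi_je_j$, where $\xi$ is
continuous, has the given value at $t=1$, and vanishes at $t_1$. Every such $\xi$ is
produced by a continuous path $W$.
\end{proof}

\section{Stirred Creeping Flow: Mixing}

We compare two nearby solutions by giving one of them a slightly shifted noise. The
use of a finite dimensional feedback for this purpose follows (\cite{shi},
\cite{kns}), and weighting distances by a Lyapunov function follows (\cite{hm2}). We
assume (H) throughout.

\begin{prop}\label{p5}
There are an integer $T$, constants $\delta,C_1,C_2>0$, a finite dimensional space
$\mathcal E\subset\Omega^1$, and measurable functions $R(z,W)$ and $Z(z,W)$, defined
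for $U(z)<\infty$, with the following properties. The operators
$R(z,W):\Hh\to\mathcal E$ are uniformly bounded and uniformly Lipschitz in $W$. The
real function $Z$ satisfies
\begin{equation}
\Ee Z(z,\cdot)\le-1,\qquad |Z(z,W)|\le Y(W):=C_2(1+|W|_\infty^2)^\beta .
\label{z}
\end{equation}
If $z'\in\X$, $\|z'-z\|\le\delta$ and $W'=W+R(z,W)(z'-z)$, then, with
$\mathcal V=4C_1U^\beta$,
\begin{equation}
\|\Phi(z',W')-\Phi(z,W)\|\,e^{\mathcal V(\Phi(z,W))}
\le e^{Z(z,W)}\|z'-z\|\,e^{\mathcal V(z)} .
\label{step}
\end{equation}
Moreover, the law of $W'$ has a density $\varpi$ with respect to the Wiener measure,
and $\|\varpi-1\|_{L^2(\Omega)}\le C_2\|z'-z\|$.
\end{prop}

\begin{proof}
By Propositions \ref{p1} and \ref{p2} there is $C_1$, independent of $T$, such that
\begin{gather*}
\Lambda\le C_1V(z)^\beta+C_T(1+|W|_\infty^2)^\beta,\qquad
U(X_T)^\beta\le C_1e^{-cT}V(z)^\beta+\Theta(W),\\
\Ee\Theta\le C_1,\qquad \Ee\log(\|S\|+e^{-T})\le C_1V(z)-cT,
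\end{gather*}
where $0\le\Theta\le C(1+|W|_\infty^2)^\beta$. We fix $T\ge2$ so large that
$4C_1e^{-cT}\le1$ and $cT\ge4C_1^2+2$. From now on constants may depend on $T$. For a
suitable $Y_0=C(1+|W|_\infty^2)^\beta$,
\[
\Lambda+\mathcal V(X_T)-\mathcal V(z)\le Y_0-2C_1U(z)^\beta .
\]
Let $\mathcal Q$ be the compact set where $2C_1U^\beta\le\Ee Y_0+1$. For
$z\notin\mathcal Q$ we take $R=0$ and $Z=Y_0-\Ee Y_0-1$. Then (\ref{step}) follows
from Proposition \ref{p1}.

For $z\in\mathcal Q$ the variables $\Lambda$ have a common integrable bound. So there
is a compact set $\mathcal W\subset\Omega_0$ such that
$\Ee[\Lambda+T;\,W\notin\mathcal W]\le1$ for all $z\in\mathcal Q$. Put
$\e=e^{-T}/2$. The operators $J,A,S$ are norm continuous in $(z,W)$. By Proposition
\ref{p3} we can cover $\mathcal Q\times\mathcal W$ by finitely many balls, on each of
which
\[
\|J+AR_i\|<\|S\|+\e
\]
for a fixed operator $R_i$ of finite rank. We take the balls so small that $D^2\Phi$
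is defined and bounded on the balls of twice the radius. Let $\chi_i\ge0$ be Lipschitz
functions supported in these balls, with $\sum\chi_i\le1$ and with equality on
$\mathcal Q\times\mathcal W$. We set $R=\sum\chi_iR_i$, and let $\mathcal E$ be the
sum of the ranges.

Define $l=\log(\|S\|+e^{-T})$ if $W\in\mathcal W$, and $l=\Lambda$ otherwise. For
small $\delta$,
\[
\|\Phi(z',W')-\Phi(z,W)\|\le e^{l}\|z'-z\| .
\]
Outside the balls this is Proposition \ref{p1}. Inside them, $J+AR$ is a convex
combination of $J$ and the $J+AR_i$, in which $J$ does not appear if $W\in\mathcal W$,
and the Taylor remainder is at most $\e\|z'-z\|$. We take
$Z=l+\mathcal V(X_T)-\mathcal V(z)$. Since $-T\le l\le\Lambda$, the bound on $|Z|$
holds. Also
\[
\Ee Z\le(C_1V-cT+1)+(C_1V^\beta+4C_1^2)-4C_1U^\beta\le-1 .
\]

For the last assertion, decompose $W$ into a standard Gaussian vector
$\omega\in\mathcal E$ and an independent remainder. With the remainder fixed,
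$W\mapsto W'$ is a perturbation of the identity of $\mathcal E$ whose supremum and
Lipschitz constant are at most $C\|z'-z\|\le\frac12$. The change of variables formula
gives $|\varpi-1|\le C\|z'-z\|e^{C|\omega|}$.
\end{proof}

Below, an observable is a function $G:\X\to\Rr$ with $|G|\le1$ and Lipschitz constant
at most $1$. The velocity is a Lipschitz function of the state, so its statistics are
included.

\begin{thm}\label{t1}
Let $d\in\{2,3\}$, $\kappa,k,\lambda>0$, $v\ge0$ and $K\in\Rr$. Let $f_0$ be any
smooth force of mean zero, and assume (H). Then the system (\ref{stokes}),
(\ref{rods}), (\ref{force}) has a unique stationary probability measure $\mu$. There
are $C,c>0$ such that, for every initial probability density $\psi(0)\in H^1$, every
$\xi(0)$, every observable $G$ and all $t\ge0$,
\[
\Big|\Ee G(X_t)-\int G\,d\mu\Big|\le C\big(1+|\xi(0)|^2\big)e^{-ct}.
\]
\end{thm}

\begin{thm}\label{t2}
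Let $d=2$ and $\kappa,k,\lambda,K>0$. Let $f_0$ be any smooth force of mean zero, and
assume (H). Then the system (\ref{stokes}), (\ref{old}), (\ref{force}) has a unique
stationary probability measure $\mu$ on $\X$. There are $C,c>0$ such that, for every
nonnegative $\sigma(0)\in H^1$, every $\xi(0)$, every observable $G$ and all $t\ge0$,
\[
\Big|\Ee G(X_t)-\int G\,d\mu\Big|
\le C\big(1+|\xi(0)|^2+\|\sigma(0)\|_{L^2}\big)e^{-ct^{1/4}}.
\]
\end{thm}

\begin{proof}[Proof of both theorems]
Let $G_n(z)=\Ee G(X_{nT})$, where $X_0=z$, and let
\[
a_n=\sup_{z\in\X}\frac{|G_n(z)-G_n(z_*)|}{V(z)}\le2 .
\]
We show that $a_n\le Ce^{-cn^{1/\beta}}$.

Let $W_0,W_1,\dots$ be independent Brownian paths on $[0,T]$. Put $z_0=z_*$,
$z_{j+1}=\Phi(z_j,W_j)$ and $Z_j=Z(z_j,W_j)$. By (\ref{gam}),
$\Ee V(z_j)^2\le C$. We write $\Ee_j$ for the expectation given $W_0,\dots,W_{j-1}$.
For $s\ge1$ define the stopping time
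\[
\varrho=\min\Big\{j\ge1:\ \sum_{i<j}Z_i>s-\frac j2\Big\}\le\infty .
\]
We first check that
\begin{equation}
\Pp(\varrho=j)\le C\exp\big(-c(j+s)^{1/\beta}\big).
\label{tail}
\end{equation}
Let $r=j+s$. The variable $Y^{1/\beta}$ has an exponential moment, so the probability
that $Z_i>r$ for some $i<j$ is at most $Cje^{-cr^{1/\beta}}$. Put
$\tilde Z_i=\min(Z_i,r)$ and $\theta=\e r^{1/\beta-1}\le\e$. Then
$\theta\tilde Z_i\le\e Y(W_i)^{1/\beta}$. For a small fixed $\e$, (\ref{z}) gives
\[
\Ee_ie^{\theta\tilde Z_i}\le1-\theta+\theta^2\,\Ee\big[Y^2e^{\e Y^{1/\beta}}\big]
\le e^{-3\theta/4}.
\]
Chebyshev's inequality bounds $\Pp(\sum_{i<j}\tilde Z_i>s-j/2)$ by
$e^{-\theta r/4}$. This proves (\ref{tail}).

Let $0<\delta'\le\min(\delta,1)$, and let $\mathcal B$ be the open ball in $\X$ with
center $z_*$ and radius $\delta'e^{-s-\mathcal V(z_*)}$. Given $z_0'\in\mathcal B$, we
define, for $j<\varrho$,
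\[
z'_{j+1}=\Phi\big(z'_j,\ W_j+R(z_j,W_j)(z_j'-z_j)\big).
\]
By (\ref{step}) and induction, $\|z'_j-z_j\|\le\delta'e^{-j/2}$ for $j<\varrho$. The
shift is bounded, so (\ref{gam}) also gives
$V(z'_{j+1})\le C(V(z_j)+|W_j|_\infty^2)$ for these $j$.

The sequence $G_{n-j}(z_j)$, $0\le j\le n$, is a martingale. The sequence
$G_{n-j}(z'_j)$ fails to be one only because of the density $\varpi$. As $\varpi-1$ has
mean zero, we may subtract $G_{n-j-1}(z_*)$ before applying the Cauchy-Schwarz
inequality. On $\{j<\varrho\}$ this gives
\[
\big|\Ee_jG_{n-j-1}(z'_{j+1})-G_{n-j}(z'_j)\big|\le C\delta'e^{-j/2}V(z_j)\,a_{n-j-1}.
\]
We stop both sequences at $\min(\varrho,n)$. On $\{\varrho>n\}$ their final values
differ by at most $e^{-n/2}$. The event $\{\varrho=j\}$, $j\le n$, contributes at most
\[
a_{n-j}\,\Ee[V(z_j)+V(z_j');\,\varrho=j]\le Ca_{n-j}\,\Pp(\varrho=j)^{1/2}.
\]
Altogether, for $z_0'\in\mathcal B$,
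\begin{equation}
\begin{gathered}
|G_n(z_0')-G_n(z_*)|\le e^{-n/2}+\sum_{j=1}^np_ja_{n-j},\\
p_j=Ce^{-c(j+s)^{1/\beta}}+C\delta'e^{-j/2},
\end{gathered}
\label{ren}
\end{equation}
where $C,c$ do not depend on $s$ or $\delta'$. Put $c_0=\min(c/2,1/4)$. We fix $s$
large and $\delta'$ small, so that $\sum_jp_je^{c_0j^{1/\beta}}\le\frac1{16}$.

Now run two independent solutions, from $z$ and from $z_*$. Let $\iota$ be the first
$j$ for which both lie in $\mathcal B$ at time $jT$. By (\ref{smo}),
\[
\Ee U(X_{jT})\le C+Ce^{-cjT}V(z),\qquad j\ge1 .
\]
So, along multiples of a fixed large time, the sum of the two values of $U$ satisfies
a geometric drift condition. The return times of the pair to a large sublevel set of
this sum therefore have exponential moments (\cite{mt}, Chapter 15). By Proposition
\ref{p4} and independence, from that set the pair enters
$\mathcal B\times\mathcal B$ in a fixed number of steps with probability bounded
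below. Repeating these trials gives $\Ee e^{c_1\iota}\le CV(z)$ for some $c_1>0$. By
Jensen's inequality we can choose $0<c_2\le c_0$ so that
$\Ee e^{c_2\iota}\le2V(z)$.

Let $w_n=e^{c_2n^{1/\beta}}$, so that $w_{i+j}\le w_iw_j$. Fix $\bar n$ and put
$\bar a=\max_{n\le\bar n}w_na_n<\infty$. By (\ref{ren}), for $n\le\bar n$ the
oscillation of $w_nG_n$ on $\mathcal B$ is at most $2+\bar a/8$. We use the strong
Markov property on $\{\iota\le n\}$, and $|G|\le1$ on $\{\iota>n\}$. It follows that
\[
w_n|G_n(z)-G_n(z_*)|\le\Big(2+\frac{\bar a}8\Big)\Ee w_\iota
\le\Big(4+\frac{\bar a}4\Big)V(z).
\]
Thus $\bar a\le6$ for every $\bar n$, that is, $a_n\le6e^{-c_2n^{1/\beta}}$.

The process is Feller, and $\Ee U(X_t)$ is bounded for $t\ge1$, by (\ref{gam}),
(\ref{smo}) and the Markov property. The Krylov-Bogolyubov argument gives a stationary
measure $\mu$ with $\int V\,d\mu<\infty$. For $nT\le t<(n+1)T$ we have
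$\Ee G(X_t)=\Ee G_n(X_{t-nT})$ and $\int G\,d\mu=\int G_n\,d\mu$. Hence
\[
\Big|\Ee G(X_t)-\int G\,d\mu\Big|
\le a_n\Big(\Ee V(X_{t-nT})+\int V\,d\mu\Big)\le CV(z)e^{-ct^{1/\beta}} .
\]
For polymers $V(z)\le C(1+|\xi|^2+\|\sigma\|_0)$, and this is the estimate of Theorem
\ref{t2}. For rods, every solution satisfies (\ref{abs}) from $t=1$ on. Then
(\ref{ric}) gives $H(2)\le C(1+\sup_{[1,2]}|\xi|)$, whatever the value of $H(1)$. So
$\Ee V(X_2)\le C(1+|\xi(0)|^2)$, and the Markov property gives the estimate of Theorem
\ref{t1}. In both cases convergence from every initial state implies that $\mu$ is
unique.
\end{proof}

\section{Conclusion}

Four random shear flows in the plane, or twelve in space, make a suspension of rods at
zero Reynolds number exponentially mixing, uniformly in the initial distribution of the
rods. The four planar shears also give a unique stationary law for the inertialess
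diffusive Oldroyd-B fluid at every Weissenberg number. Lie brackets of the stirring
fields take the place of the inertial term, and positivity controls the directions
that the noise may not reach. The constants come from compactness arguments and are
not uniform as $\kappa\to0$. We have not shown that the rate in Theorem \ref{t2} is
optimal.

\end{document}
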